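\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\vs}{\varsigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\aule}{\underset{a.u.}{\le}}
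\newcommand{\baule}{\underset{b.a.u.}{\le}}
\allowdisplaybreaks[1]

\title[Kolmogorov's LIL with operator-valued variance]{Kolmogorov's law of the iterated logarithm with operator-valued variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Kolmogorov's law of the iterated logarithm for noncommutative martingales normalized by the conditional variance itself, in place of its operator norm, with the optimal constant $\sqrt2$. We also answer Zeng's question on stationary ergodic martingale differences. The Hartman--Wintner bound always holds bilaterally almost uniformly, while the law of the conditional variance guarantees an almost uniform bound exactly when it has an exponential moment.
\end{abstract}
\maketitle

\section{Introduction}
The law of the iterated logarithm (LIL) gives the exact size of the almost sure fluctuations of a sum of random variables. For independent summands it goes back to Khintchine, Kolmogorov and Hartman--Wintner \cite{HW}, and Stout \cite{St1,St2} carried it over to martingales. In noncommutative probability, Konwerska \cite{Ko} treated independent sums and Zeng \cite{Ze} treated martingales. Panja, Ricard and Saha \cite{PRS} found the optimal constant in both cases, and weighted versions appear in \cite{PS}. These martingale results replace the conditional variance by a scalar upper bound, so they do not contain Stout's theorem even when the algebra is commutative. Our aim is to remove this restriction.

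We begin with Stout's theorem. Put $L(t)=\ln\ln t$ when this is at least $1$, and $L(t)=1$ for all other $t\ge0$. Put also $g(t)=\sqrt{t/L(t)}$. Let $(X_n)$ be a real martingale with differences $Y_n$, and let $V_n=\sum_{k\le n}\mathbb E[Y_k^2|\mathcal F_{k-1}]$. If $V_n\to\infty$ and $|Y_n|\le\al_n g(V_n)$ a.s.\ with $\al_n\to0$, then
\[
\limsup_{n\to\infty}\frac{X_n}{\sqrt{V_nL(V_n)}}=\sqrt2\quad a.s.
\]
Here both the growth condition and the normalization are random.

Now let $\N$ be a von Neumann algebra with a normal faithful tracial state $\tau$, and let $(\N_n)_{n\ge0}$ be a filtration with conditional expectations $E_n$. All our martingales $(x_n)$ start at $x_0=0$ and have differences $d_n=x_n-x_{n-1}\in L_2(\N)$. The operator norm is $\|\cdot\|$. As in \cite{Ko,Ze}, the almost uniform bound $\limsup_n y_n\aule \ga$ means that for all $\eps,\de>0$ some projection $e$ with $\tau(1-e)<\eps$ satisfies $\limsup_n\|y_ne\|\le\ga+\de$. The bilateral bound $\limsup_n y_n\baule\ga$ is defined with $\|ey_ne\|$ instead. For a self-adjoint martingale, set
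\[
V_n=\sum_{k=1}^nE_{k-1}(d_k^2),\qquad s_n^2=\|V_n\|,\qquad u_n=L(s_n^2)^{1/2}.
\]
Under the assumptions
\begin{equation}\label{zeng}
\infty>s_n\to\infty,\qquad \|d_n\|\le\al_ns_n/u_n,\qquad\al_n\to0,
\end{equation}
the theorem of \cite{Ze} states that $\limsup_n x_n/(s_nu_n)\aule2$. In \cite{PRS} a step of its proof is corrected, and $2$ is lowered to $\sqrt2$ by means of an inequality of Randrianantoanina \cite{Ra}.

To normalize by an operator, we let vectors play the role of sample points. A \emph{unit vector} will be an element $\xi\in\N$ with $\|\xi\|_2=1$, and $\langle x\xi,\eta\rangle=\tau(\eta^*x\xi)$. Given positive operators $W_n\in L_1(\N)$, we say that $(x_n)$ \emph{satisfies the LIL with variance} $(W_n)$ if for all $\eps,\de>0$ there are a projection $e$ with $\tau(1-e)<\eps$ and a number $r_0$ such that
\begin{equation}\label{lil}
|\langle x_n\xi,\eta\rangle|\le(\sqrt2+\de)\,r\sqrt{L(r^2)}
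\end{equation}
for all $n$, all unit vectors $\xi,\eta$ with $e\xi=\xi$, and all
\begin{equation}\label{rad}
r\ge\max\Big\{r_0,\ \frac{\|W_n^{1/2}\eta\|_2+\|W_n^{1/2}\xi\|_2}{2}\Big\}.
\end{equation}
Since $\eta$ is arbitrary, this is a statement of almost uniform type. Here is our main result.

\begin{theorem}\label{main}
Let $(x_n)$ be a self-adjoint martingale, and suppose that
\begin{equation}\label{grow}
-\al_n\,g(V_n)\le d_n\le\al_n\,g(V_n)
\end{equation}
for positive numbers $\al_n\to0$. Then $(x_n)$ satisfies the LIL with variance $(V_n)$.

More generally, let $K_n\in L_1(\N_{n-1})$ be positive and increasing. If \eqref{grow} holds with $g(K_n)$ in place of $g(V_n)$, then $(x_n)$ satisfies the LIL with variance $(V_n+cK_n)$ for every $c>0$.
\end{theorem}

In the commutative case, take $\xi=\eta$ to be normalized indicators of sets on which $x_n$ and $V_n$ are nearly constant. This gives the upper bound in Stout's theorem, so $\sqrt2$ is optimal. A lower bound is impossible in general, as free semicircular sums show \cite{Ko,Ze}. The choice $K_n=s_n^21$ gives the next statement. Its hypothesis always holds with $\rho=1$, and that case is the bound of \cite{PRS}.

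\begin{cor}\label{rho}
Assume \eqref{zeng} and $\limsup_n V_n/s_n^2\baule\rho$. Then
\[
\limsup_{n\to\infty}\frac{x_n}{s_nu_n}\aule\frac{1+\sqrt\rho}{\sqrt2},\qquad
\limsup_{n\to\infty}\frac{x_n}{s_nu_n}\baule\sqrt{2\rho}.
\]
\end{cor}

The growth condition can be dropped if the variance includes the squares of the differences. The weights below come from an inequality of Delyon \cite{De}. See \cite{DKL} for scalar self-normalized LILs, and \cite{HRMS} for matrix bounds in terms of the largest eigenvalue of this variance.

\begin{theorem}\label{univ}
Every self-adjoint martingale with differences in $L_2(\N)$ satisfies the LIL with variance $W_n=\frac13\sum_{k\le n}d_k^2+\frac23V_n$.
\end{theorem}

Zeng \cite[Section 4]{Ze} asked whether Stout's Hartman--Wintner theorem \cite{St2} has a noncommutative version. We call $(d_n)$ \emph{stationary ergodic} if $d_n=T^{n-1}d_1$, where $T$ is a trace preserving automorphism of $\N$ with $T(\N_n)=\N_{n+1}$ whose fixed points are the scalars. The answer depends on the mode of boundedness.

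\begin{theorem}\label{hw}
Let $(d_n)$ be stationary ergodic self-adjoint martingale differences in $L_2(\N)$. Put $v=E_0(d_1^2)$, $\si^2=\tau(v)$ and $\theta_0=\sup\{\theta\ge0:\tau(\exp(\theta v))<\infty\}\in[0,\infty]$.
\begin{enumerate}
\item[(i)] We always have $\limsup_n x_n/\sqrt{nL(n)}\baule\sqrt2\,\si$.
\item[(ii)] If $\theta_0>0$, then $\limsup_n x_n/\sqrt{nL(n)}\aule\sqrt2\,\si+\theta_0^{-1/2}$.
\item[(iii)] Every probability measure on $[0,\infty)$ with finite nonzero mean is the law of $v$ for some such sequence for which $\limsup_n x_n/\sqrt{nL(n)}\aule\ga$ fails whenever $0\le\ga<\theta_0^{-1/2}$.
\end{enumerate}
\end{theorem}

Thus the classical constant $\sqrt2\,\si$ holds almost uniformly when $v$ has all exponential moments. This includes i.i.d.\ sequences, where $v$ is a scalar and the bound is due to \cite{PRS}. On the other hand, $x_n/\sqrt{nL(n)}$ can fail to be almost uniformly bounded even if $v$ has moments of all orders. For martingale convergence in $L_p$, $p<2$, a gap between the two modes was found by Hong and Ricard \cite{HR}.

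As in \cite{Ol,Tr,JZ,Ra}, we put the variance inside a trace potential. Our potential is a negative power, as in the barrier method of \cite{BSS,ALO}, and we correct it at each step in the spirit of Cuculescu \cite{Cu}. Two further ideas are needed. The corrections are confined to one corner of a $2\times2$ matrix, which leaves $\eta$ free. Also, the barriers of all scales are maintained together, so that each one controls the jumps seen by its neighbor.

Section 2 contains the trace inequalities. Theorems \ref{main} and \ref{univ} are proved in Section 3, and Theorem \ref{hw} in Section 4. Section 5 lists what remains open.

\section{Preliminaries}
Let $\M$ be a von Neumann algebra with a finite normal faithful trace $\tr$. We compute in the $*$-algebra of measurable operators; see \cite{FK}. An operator $A$ is \emph{strictly positive} if $A\ge c1$ for some $c>0$. Inversion reverses the order of such operators. If $0\le a\le b$, then $\tr1_{(t,\infty)}(a)\le\tr1_{(t,\infty)}(b)$ for all $t\ge0$, and so $\tr a^p\le\tr b^p$. If $b_i\ge0$ and $\sum_i\tr(\supp b_i)<\infty$, then $\sum_ib_i$ converges in measure, and its support is $\bigvee_i\supp b_i$. We will use the Araki--Lieb--Thirring inequality \cite{Kos}:
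\begin{equation}\label{alt}
\tr\big((a^{1/2}ba^{1/2})^p\big)\le\tr(a^pb^p)\qquad(a,b\in\M_+,\ p\ge1).
\end{equation}

We also need two maximal inequalities. Let $y\in L_1(\N)$ be positive and $t>0$. By Cuculescu \cite{Cu}, there is a projection $e$ with $\tau(1-e)\le\tau(y)/t$ and $eE_n(y)e\le t$ for all $n$. By Yeadon \cite{Ye}, the same holds, up to an absolute constant, for the averages $\frac1n\sum_{k<n}T^ky$ of a trace preserving automorphism $T$. If $T$ is ergodic, these averages tend to $\tau(y)$ in $L_1$ and bilaterally almost uniformly.

Let $\om\in\M$ be positive and injective. Left and right multiplication by $\om$ are commuting positive injective operators $\sL,\sR$ on $L_2(\M)$. The Kubo--Mori norm is defined by
\[
\|y\|_\om^2=\langle\Lambda y,y\rangle,\qquad\Lambda=\int_0^1\sL^s\sR^{1-s}\,ds.
\]
We have $\|y^*\|_\om=\|y\|_\om$. Since $\Lambda\le(\sL+\sR)/2$,
\begin{equation}\label{km}
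\|y\|_\om^2\le\tr(\om y^2)\quad\text{if }y=y^*.
\end{equation}

\begin{lemma}\label{pert}
Let $A$ be strictly positive, $p\ge2$ an integer, $G=A^{-1}$ and $\om=G^{p+2}$.
\begin{enumerate}
\item[(i)] If $w\in L_1(\M)$ is positive and $A-w$ is strictly positive, then
\[
\tr(A-w)^{-p}\ge\tr G^p+p\tr(G^{p+1}w).
\]
\item[(ii)] If $y=y^*\in L_2(\M)$ and $\pm y\le\bt A$ with $p\bt\le1/2$, then
\[
\tr(A-y)^{-p}\le\tr G^p+p\tr(G^{p+1}y)+\frac{p(p+2)}2\|y\|_\om^2+2p^3\bt\tr(\om y^2).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $(A-w)^{-1}=G+GwG+Gw(A-w)^{-1}wG\ge G+GwG$. Now use the tangent inequality at $G$ for the convex function $a\mapsto\tr a^p$.

(ii) Put $h=G^{1/2}yG^{1/2}$. Then $\|h\|\le\bt$, and the Neumann series gives
\[
\tr(A-y)^{-p}=\sum_{k_1,\dots,k_p\ge0}\tr(Gh^{k_1}\cdots Gh^{k_p}).
\]
We group the terms by their degree $k=k_1+\dots+k_p$. Degrees $0$ and $1$ give the first two terms of the claim. The function $F(r)=\tr(G^ryG^{p+2-r}y)$ is nonnegative and convex on $[0,p+2]$, and $F(r)=F(p+2-r)$. So degree $2$ contributes
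\[
pF(1)+\sum_{r=1}^{p-1}(p-r)F(r+1)=\frac p2\sum_{r=1}^{p+1}F(r)\le\frac p2\int_0^{p+2}F(r)\,dr=\frac{p(p+2)}2\|y\|_\om^2.
\]
There are at most $p^k$ terms of degree $k\ge3$. Each has the form $\tr(G^{r_1}h\cdots G^{r_k}h)$, with $r$ in the simplex $\{r_l\ge0,\ \sum r_l=p\}$. We bound it by a standard interpolation argument (cf.\ \cite{BvH}). By the three lines theorem,
\[
r\mapsto\sup_{t\in\mathbb R^k}|\tr(G^{r_1+it_1}h\cdots G^{r_k+it_k}h)|
\]
is log-convex on the simplex, so it is largest at a vertex. At a vertex the trace has the form $\tr(G^{it}G^{p/2}h\,m\,hG^{p/2})$ with $\|m\|\le\bt^{k-2}$. By Cauchy--Schwarz its modulus is at most $\bt^{k-2}\tr(G^ph^2)=\bt^{k-2}F(1)$. Finally, $F(1)\le F(0)=\tr(\om y^2)$ and $\sum_{k\ge3}p^k\bt^{k-2}\le2p^3\bt$.
\end{proof}

The next lemma takes the place of a stopping time. It restores a lower bound by a correction in a prescribed corner, and the drop in the potential pays for the support of the correction.

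\begin{lemma}\label{push}
Let $P\in\M$ be a projection, $0<\ka<1$ and $p\ge2$. Let $A$ be strictly positive with $P^\perp AP^\perp\ge P^\perp$. Then there is a positive measurable operator $b=PbP$ such that $A+b\ge1-\ka$ and
\begin{equation}\label{pay}
\tr(A+b)^{-p}+\frac\ka2(1-\ka)^{-p}\tr(\supp b)\le\tr A^{-p}.
\end{equation}
\end{lemma}
\begin{proof}
Put $G=A^{-1}$ and $\ga=(1-\ka)^{-1}$. Let $G_0\le1$ be the inverse of $P^\perp AP^\perp$ in $P^\perp\M P^\perp$, and let $\Gamma=G-G_0$. From $P^\perp AG_0=P^\perp$ and $G_0AG_0=G_0$ we get
\[
P^\perp A\Gamma=0,\qquad\Gamma A\Gamma=\Gamma.
\]
Let $f=1_{(\ga,\infty)}(G)$ and $m=f\Gamma f$. Then $m\ge(\ga-1)f=\ka\ga f$. Put $\zeta=(\ka\ga)^{-1/2}A\Gamma f$ and $b_1=\zeta\zeta^*$. We have $b_1=Pb_1P$ and $\tr(\supp b_1)\le\tr f$. The Woodbury identity gives
\[
k:=G-(A+b_1)^{-1}=G\zeta(1+\zeta^*G\zeta)^{-1}\zeta^*G=\Gamma f(\ka\ga+m)^{-1}f\Gamma.
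\]
Hence $fkf=m^2(\ka\ga+m)^{-1}\ge\frac12\ka\ga f$. Write $(A+b_1)^{-1}=G^{1/2}hG^{1/2}$ with $0\le h\le1$. Using \eqref{alt}, $h^p\le h$ and $G^{p-1}\ge\ga^{p-1}f$, we obtain
\[
\tr(A+b_1)^{-p}\le\tr(G^ph)=\tr G^p-\tr(G^{p-1}k)\le\tr G^p-\frac\ka2\ga^p\tr f.
\]

Repeat this step with $A+b_1$ in place of $A$, and so on. We get projections $f_1=f,f_2,\dots$ and operators $b_1,b_2,\dots$ with
\[
\tr(A+b_1+\dots+b_i)^{-p}+\frac\ka2\ga^p\sum_{l\le i}\tr f_l\le\tr A^{-p}.
\]
Thus $b=\sum_ib_i$ exists and satisfies \eqref{pay}. Moreover, $\tr1_{(\ga,\infty)}((A+b)^{-1})\le\tr f_i\to0$, so $A+b\ge1-\ka$.
\end{proof}

The last lemma of this section is an unbalanced form of \eqref{km}. It is needed only for Theorem \ref{hw}(ii).

\begin{lemma}\label{asym}
For every $\de>0$ there is $C_\de\ge1$, depending only on $\de$, with the following property. If $Z\in\M$, $h\in\M_+$, $Q_t=1_{[0,t]}(h)$, and $\om\in\M$ is positive and injective, then
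\[
\|Z+Z^*\|_\om^2\le2(1+\de)\int_1^\infty\tr(\om Q_tZZ^*Q_t)\frac{dt}{t^2}+C_\de\tr(\om Z^*\exp(h)Z).
\]
\end{lemma}
\begin{proof}
Let $\Delta=\ln\sL-\ln\sR$, $Z_+=1_{(1,\infty)}(\Delta)Z$ and $Z_-=Z-Z_+$. Taking adjoints exchanges $\sL$ and $\sR$. So $Z_+^*$ lies in the spectral subspace $\{\Delta<-1\}$, and it is orthogonal to $Z_+$ for $\|\cdot\|_\om$. Hence
\begin{equation}\label{split}
\|Z+Z^*\|_\om\le\sqrt2\,\|Z_+\|_\om+2\|Z_-\|_\om.
\end{equation}
On $\{\Delta\le1\}$ we have $\Lambda\le2\sR$, so $\|Z_-\|_\om^2\le2\tr(\om Z^*Z)$. On $\{\Delta>1\}$ we have
\[
\Lambda\le\frac{\sL}{\Delta}=\int_1^\infty\mathsf K_t\frac{dt}{t^2},\qquad\mathsf K_t=\sL\,1_{(1,t]}(\Delta).
\]
Note that $\mathsf K_t\le\sL$ and $\mathsf K_t\le\exp(t)\sR$. Splitting $Z=Q_tZ+Q_t^\perp Z$, we get for any $\de'>0$
\[
\langle\mathsf K_tZ,Z\rangle\le(1+\de')\tr(\om Q_tZZ^*Q_t)+(1+1/\de')\exp(t)\tr(\om Z^*Q_t^\perp Z).
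\]
Integrate this, using $\int_1^\infty\exp(t)Q_t^\perp t^{-2}dt\le\exp(h)$, to bound $\|Z_+\|_\om^2$. The claim follows by squaring \eqref{split} in the same way and choosing $(1+\de')^2=1+\de$.
\end{proof}

\section{Law of the iterated logarithm}
It is convenient to allow martingales that are not self-adjoint, and two variances. We say that $(x_n)$ satisfies the LIL with variance $\W_n=\diag(W_n',W_n'')$ if the definition holds with $\|W_n'^{1/2}\eta\|_2+\|W_n''^{1/2}\xi\|_2$ as the numerator in \eqref{rad}. Taking suprema over $\xi$ and $\eta$, we then have, for every projection $q\le e$,
\begin{equation}\label{norm}
\|x_nq\|\le(\sqrt2+\de)\,r\sqrt{L(r^2)}\quad\text{if}\quad r\ge\max\Big\{r_0,\frac{\|W_n'\|^{1/2}+\|qW_n''q\|^{1/2}}2\Big\}.
\end{equation}
The same bound holds for $\|qx_nq\|$, with $\|qW_n'q\|$ in place of $\|W_n'\|$.

From now on $\M=M_2(\N)$, $\M_n=M_2(\N_n)$ and $\tr=\operatorname{Tr}\otimes\tau$, so that $\tr1=2$. The $E_n$ act entrywise. Put
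\[
X_n=\begin{pmatrix}0&x_n\\x_n^*&0\end{pmatrix},\qquad D_n=X_n-X_{n-1},\qquad P=\diag(0,1).
\]
Fix $0<\ka\le1/8$. For $j\ge2$ define
\[
\la_j=(1+\ka)^{-j},\qquad p_j=\lceil(1+\ka)\ka^{-1}\ln j\rceil,\qquad a_j=2\ka p_j/\la_j^2.
\]
Then $(a_j)$ increases to infinity, and
\begin{equation}\label{par}
\frac{p_{j+1}}{p_j}\to1,\quad\frac{a_{j+1}}{a_j}\to(1+\ka)^2,\quad\frac{\ka p_j}{L(a_j)}\to1+\ka,\quad\sum_j(1-\ka)^{p_j}<\infty.
\end{equation}
Let $\W_n\in L_1(\M_n)$ be positive and diagonal, with $\W_0=0$. For a positive measurable operator $B=PBP$, define the barriers
\[
A_{j,n}(B)=1+\frac{(1+4\ka)\la_j^2}{2p_j}\W_n-\frac{\la_j}{p_j}(X_n-B).
\]
The inequality $A_{j,n}(B)\ge1-\ka$ is equivalent to
\begin{equation}\label{line}
X_n-B\le\frac{\la_j}2\big(a_j+(1+4\ka)\W_n\big).
\end{equation}

\begin{lemma}\label{barrier}
Suppose that the following holds for all sufficiently large $j_0$.
\begin{enumerate}
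\item[(D)] Let $n\ge1$, and let $B=PBP\ge0$ be affiliated with $\M_{n-1}$ and satisfy $A_{j,n-1}(B)\ge1-\ka$ for all $j\ge j_0$. Then, for all $j\ge j_0$, the operator $A_{j,n}(B)$ is strictly positive and $\tr A_{j,n}(B)^{-p_j}\le\tr A_{j,n-1}(B)^{-p_j}$.
\end{enumerate}
Then for every $\eps>0$ there are $r_0$ and a projection $e$ with $\tau(1-e)<\eps$ such that \eqref{lil} holds for the variance $(\W_n)$, with $\sqrt2(1+\ka)^8$ in place of $\sqrt2+\de$.
\end{lemma}
\begin{proof}
Choose $j_0$ so that (D) holds and $\frac4\ka\sum_{j\ge j_0}(1-\ka)^{p_j}<\eps$. We construct positive operators $B_n=PB_nP$, affiliated with $\M_n$, such that for all $j\ge j_0$
\[
A_{j,n}(B_n)\ge1-\ka,\qquad\varphi_{j,n}:=\tr A_{j,n}(B_n)^{-p_j}\le2.
\]
Take $B_0=0$, and suppose that $B_{n-1}$ is given. By (D), $A_{j,n}(B_{n-1})$ is strictly positive, and its upper left corner is at least $1$. Apply Lemma \ref{push} to it in $\M_n$, with $p=p_j$, and call the resulting operator $b_{j,n}$. By (D) and \eqref{pay}, $\tr(\supp b_{j,n})\le\frac4\ka(1-\ka)^{p_j}$. So we may define
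\[
B_n=B_{n-1}+\sum_{j\ge j_0}\frac{p_j}{\la_j}\,b_{j,n}.
\]
Then $A_{j,n}(B_n)\ge A_{j,n}(B_{n-1})+b_{j,n}\ge1-\ka$, and
\[
\varphi_{j,n}+\frac\ka2(1-\ka)^{-p_j}\tr(\supp b_{j,n})\le\varphi_{j,n-1}.
\]
This completes the induction. Summing over $n$ and then over $j$ gives $\sum_{j,n}\tr(\supp b_{j,n})<\eps$. Hence $\bigvee_{j,n}\supp b_{j,n}=\diag(0,1-e)$ for a projection $e\in\N$ with $\tau(1-e)<\eps$.

Take $B=B_n$ in \eqref{line} and compress by $\diag(1,e)$, which annihilates $B_n$. Let $\xi=e\xi$, $\eta$ and $r$ be as in the definition, and put
\[
t_1=\|W_n'^{1/2}\eta\|_2+\ka r,\qquad t_2=\|W_n''^{1/2}\xi\|_2+\ka r.
\]
Testing the compressed inequality on the vectors $(c_1\eta,c_2\xi)$, $c_1,c_2\in\mathbb C$, gives
\[
|\langle x_n\xi,\eta\rangle|^2\le(1+4\ka)^2\,\frac{\ka p_j}{2}\cdot\frac{(a_j+t_1^2)(a_j+t_2^2)}{a_j}\qquad(j\ge j_0).
\]
We have $t_1+t_2\le2(1+\ka)r$ and $\ka^2r^2\le t_1t_2\le(1+\ka)^2r^2$. If $r_0$ is large, there is $j\ge j_0$ with $a_j\le t_1t_2<a_{j+1}$. For this $j$, \eqref{par} gives $\ka p_j\le(1+\ka)^2L(r^2)$ and
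\[
\frac{(a_j+t_1^2)(a_j+t_2^2)}{a_j}\le\frac{a_{j+1}}{a_j}(t_1+t_2)^2\le4(1+\ka)^5r^2.
\]
Since $1+4\ka\le(1+\ka)^4$, we conclude that $|\langle x_n\xi,\eta\rangle|^2\le2(1+\ka)^{15}r^2L(r^2)$.
\end{proof}

We verify (D) in a form that covers both Theorem \ref{main} and Theorem \ref{hw}(ii).

\begin{prop}\label{gen}
Let $\w_n\in L_1(\M_{n-1})$ be positive and diagonal, let $\W_n=\sum_{k\le n}\w_k$, and let $0<\al_n\to0$. Suppose that for all large $n$:
\begin{enumerate}
\item[(a)] $\pm D_n\le\al_n\,g(a)(1+\W_n/a)$ for every $a>0$;
\item[(b)] $\|D_n\|_\om^2\le\tr(\om\w_n)$ for every positive injective $\om\in\M_{n-1}$;
\item[(c)] $\al_n^{1/2}E_{n-1}(D_n^2)\le\w_n$.
\end{enumerate}
Then $(x_n)$ satisfies the LIL with variance $(\W_n)$.
\end{prop}
\begin{proof}
Fix $\ka$. Replacing finitely many $d_n$ by $0$ changes $(x_nq)$ by a bounded sequence, for a projection $q$ of trace arbitrarily close to $1$. Such a change is absorbed in $\de$ by enlarging $r_0$. We may therefore assume that (a)--(c) hold for all $n$ and that $8\al_n^{1/2}\le\ka^3$. Since $\ka$ is arbitrary, it suffices to prove (D) for large $j_0$.

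Let $n,B,j$ be as in (D), and write $\la=\la_j$, $p=p_j$. Put
\[
A=A_{j,n-1}(B)+\frac{(1+4\ka)\la^2}{2p}\w_n,\qquad y=\frac\la pD_n,
\]
so that $A_{j,n}(B)=A-y$. The operators $G=A^{-1}$ and $\om=G^{p+2}$ lie in $\M_{n-1}$, and $G\le(1-\ka)^{-1}$.

We now use the neighboring barrier, that is, \eqref{line} for the index $j+1$ at time $n-1$. Together with $\W_{n-1}\le\W_n$ and $\la^2/(2p)=\ka/a_j$, it gives, for large $j_0$,
\[
A\ge1-\ka(1+\ka)\frac{p_{j+1}}{p_j}+\frac{\ka^2(1+4\ka)}{1+\ka}\,\frac{\W_n}{a_j}\ge\ka^2\Big(1+\frac{\W_n}{a_j}\Big).
\]
By \eqref{par} we may also assume that $\la g(a_j)=(2\ka p/L(a_j))^{1/2}\le2$ and $2/p\le\ka$. Then (a) with $a=a_j$ yields $\pm y\le\bt A$, where $p\bt=2\al_n/\ka^2\le1/2$. In particular $A-y$ is strictly positive.

Since $E_{n-1}(y)=0$, we have $\tr(G^{p+1}y)=0$. Also $G^{p+1}\ge(1-\ka)\om$. So the two parts of Lemma \ref{pert}, followed by (b) and (c), give
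\begin{align*}
&\tr A_{j,n}(B)^{-p}-\tr A_{j,n-1}(B)^{-p}\\
&\quad\le\frac{\la^2}2\Big[\Big(1+\frac2p\Big)\|D_n\|_\om^2+\frac{8\al_n}{\ka^2}\tr(\om D_n^2)-(1+4\ka)\tr(G^{p+1}\w_n)\Big]\\
&\quad\le\frac{\la^2}2\big[1+2\ka-(1+4\ka)(1-\ka)\big]\tr(\om\w_n)\le0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $g(t)$ increases and $g(t)/t$ decreases. Hence
\begin{equation}\label{gl}
g(t)\le g(a)(1+t/a)\qquad(t\ge0,\ a>0).
\end{equation}
Take $W_n'=W_n''=V_n+cK_n$, with $K_0=0$. The operator $D_n$ is conjugate to $\diag(d_n,-d_n)$ by a scalar unitary matrix. So \eqref{gl} gives (a), with $\al_n\max\{1,1/c\}$ in place of $\al_n$. Since $E_{n-1}(D_n^2)\le\w_n$, condition (c) holds for large $n$, and (b) follows from \eqref{km}. Proposition \ref{gen} now proves the second assertion. For the first, take $K_n=V_n$ and $c$ small.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rho}]
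Apply Theorem \ref{main} with $K_n=s_n^21$, and put $W_n=V_n+cs_n^2$. Then $\|W_n\|\le(1+c)s_n^2$. There is a projection $q\le e$ with $\tau(1-q)<2\eps$ and $\|qW_nq\|\le(\rho+2c)s_n^2$ for large $n$. Use \eqref{norm} and its bilateral form, and take $c$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{univ}]
We start with a scalar estimate. Delyon's inequality is $\exp(t-t^2/6)\le1+t+t^2/3$ for $t\in\mathbb R$. It holds because $\ln(1+t+t^2/3)-t+t^2/6$ has derivative $t^3/(9+9t+3t^2)$. Let $\Phi_p(z)=(1-z/p)^{-p}$. As $p\to\infty$, both $\Phi_p$ and $\Phi_p''$ tend to $\exp$ uniformly on $(-\infty,3/2]$, and $\Phi_p(0)=\Phi_p'(0)=1$. So $|\Phi_p(z)-\exp z|=o(1)\min\{1,z^2\}$ uniformly on this half-line. For $z=t-t^2/6$ we have $z\le3/2$ and $\min\{1,z^2\}\le2t^2$. Thus, for all large $p$,
\begin{equation}\label{del}
\Phi_p(t-t^2/6)\le1+t+\frac{1+2\ka}3t^2\qquad(t\in\mathbb R).
\end{equation}

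We verify (D) for $\W_n=\diag(W_n,W_n)$. With $\la=\la_j$ and $p=p_j$, put
\[
A=A_{j,n-1}(B)+\frac{(1+4\ka)\la^2}{3p}E_{n-1}(D_n^2),\qquad G=A^{-1},\qquad h=\la G^{1/2}D_nG^{1/2}.
\]
Then $G\in\M_{n-1}$, so $\tr(G^ph)=0$. Since $G\le(1-\ka)^{-1}$,
\[
(1+2\ka)h^2\le(1+4\ka)\la^2G^{1/2}D_n^2G^{1/2}.
\]
It follows that
\[
A_{j,n}(B)=A-\frac\la pD_n+\frac{(1+4\ka)\la^2}{6p}D_n^2\ge A^{1/2}\Big(1-\frac{h-h^2/6}p\Big)A^{1/2}\ge\frac A4.
\]
By \eqref{alt}, \eqref{del} and Lemma \ref{pert}(i),
\begin{align*}
\tr A_{j,n}(B)^{-p}&\le\tr\big(G^p\,\Phi_p(h-h^2/6)\big)\\
&\le\tr G^p+\frac{(1+4\ka)\la^2}3\tr\big(G^{p+1}E_{n-1}(D_n^2)\big)\le\tr A_{j,n-1}(B)^{-p}.
\end{align*}
As $\ka$ is arbitrary, Lemma \ref{barrier} completes the proof.
\end{proof}

\section{Stationary martingale differences}
\begin{proof}[Proof of Theorem \ref{hw}(i)]
For the variance in Theorem \ref{univ}, $W_n/n$ is the ergodic average of $\frac13d_1^2+\frac23v$. It tends to $\si^2$ bilaterally almost uniformly. Apply the bilateral form of \eqref{norm} with $r=(\si+\de)\sqrt n$.
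\end{proof}

For (ii) we use a truncation in the manner of \cite{HW,deA,PRS}, with different projections on the two sides. Put $\ell_n=\ln(n+2)$. In the next lemma $T$ need not be ergodic.

\begin{lemma}\label{trunc}
Let $z_n=T^{n-1}z_1$ be martingale differences. Suppose that $z_1^*z_1\le y_1\in L_1(\N_1)$ and $E_0(z_1z_1^*)\le v_1\in L_3(\N_0)$. With $y_n=T^{n-1}y_1$ and $v_n=T^{n-1}v_1$, put
\[
\pi_n=1_{[0,\ell_n]}(v_n),\quad\chi_n=1_{[0,n/\ell_n^6]}(y_n),\quad\tilde z_n=\pi_nz_n\chi_n-E_{n-1}(\pi_nz_n\chi_n).
\]
Then $\limsup_n(nL(n))^{-1/2}\sum_{k\le n}(z_k-\tilde z_k)\aule0$.
\end{lemma}
\begin{proof}
Let $\chi_k''=1_{(k\ell_k,\infty)}(y_k)$ and $\chi_k'=1-\chi_k-\chi_k''$. Since $E_{k-1}(\pi_kz_k)=0$, we have $z_k-\tilde z_k=m_k+\pi_kz_k\chi_k''-h_k$, where
\[
m_k=(1-\pi_k)z_k+\pi_kz_k\chi_k'-E_{k-1}(\pi_kz_k\chi_k'),\qquad h_k=E_{k-1}(\pi_kz_k\chi_k'').
\]

The $m_k$ are martingale differences, and $\|m_k\|_2^2\le\ell_k^{-2}\tau(v_1^3)+\tau(y_k\chi_k')$. For large $t$, the integers $k$ with $k/\ell_k^6<t\le k\ell_k$ lie in $[t(\ln t)^{-2},t(\ln t)^7]$. So the sum of $1/(kL(k))$ over these integers is bounded uniformly in $t>0$. Hence $\sum_k\|m_k\|_2^2/(kL(k))<\infty$, and $M_n=\sum_{k\le n}m_k$ satisfies
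\[
\sum_i\frac{\|M_{2^i}\|_2^2}{2^iL(2^i)}<\infty.
\]
For $n\le2^i$ we have $|M_n|^2\le E_n(|M_{2^i}|^2)$. Given $\de>0$, Cuculescu's inequality therefore provides projections $e_i$ with $\sum_i\tau(1-e_i)<\infty$ and $\|M_ne_i\|^2\le\de\,2^iL(2^i)$ for $n\le2^i$. The projection $\bigwedge_{i\ge i_0}e_i$, with $i_0$ large, handles $M_n$.

Next, $\sum_{k:\,k\ell_k<t}\ell_k\le t$ implies $\sum_k\ell_k\tau(\chi_k'')\le\tau(y_1)$. So some projection $e$ of trace arbitrarily close to $1$ annihilates all but finitely many $\chi_k''$ and makes the remaining $z_k\chi_k''e$ bounded. Then $\sum_{k\le n}\pi_kz_k\chi_k''e$ is bounded in $n$.

Finally, for $a\in\N_{k-1}$,
\[
|\tau(a^*h_k)|\le\|a^*\pi_kz_k\|_2\|\chi_k''\|_2\le\ell_k^{1/2}\|a\|_2\|\chi_k''\|_2.
\]
Thus $\|h_k\|_2^2\le\ell_k\tau(\chi_k'')$, and $H=\sum_k|h_k|^2\in L_1(\N)$. Since $|\sum_{k\le n}h_k|^2\le nH$, these sums are $O(\sqrt n)$ after right multiplication by $1_{[0,t]}(H)$, for any $t$.
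\end{proof}

\begin{proof}[Proof of Theorem \ref{hw}(ii)]
Fix $\eps,\de>0$ and $0<\theta<\theta_1<\theta_0$. Put $b=\si^2+\de$.

We first group the differences into blocks of length $N$. The operator $v^{(N)}=E_0(x_N^2)/N=E_0(V_N)/N$ tends to $\si^2$ in $L_1$. Also $\|v^{(N)}\|_k\le\|v\|_k$ for all integers $k\ge1$, so $\tau(\exp(\theta_1v^{(N)}))\le\tau(\exp(\theta_1v))$. By H\"older's inequality,
\[
\iota_N:=\tau\big(v^{(N)}\exp(\theta v^{(N)})1_{(b,\infty)}(v^{(N)})\big)\to0.
\]
Choose $N$ so large that, for positive operators of trace at most $C_\de\iota_N$, Yeadon's inequality at level $\de$ removes a projection of trace less than $\eps$.

Since $\sum_k\tau(1_{(k,\infty)}(d_k^2))<\infty$, there is a projection $e$ with $\tau(1-e)<\eps$ and $\|d_ke\|\le\sqrt k$ for large $k$. An incomplete block thus contributes $O(N\sqrt n)$, which is negligible. We may therefore replace $x_n,\N_n,T$ by $x_{nN}/\sqrt N,\N_{nN},T^N$. Now $v_n:=E_{n-1}(d_n^2)=T^{n-1}v^{(N)}$. Ergodicity will not be used again.

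We split $d_n$ into two pieces. For each piece $z_n$ we specify $y_n$ and $\w_n=\diag(w_n',w_n'')$:
\begin{align*}
\text{(I)}\quad&z_n=1_{[0,b]}(v_n)d_n,&&y_n=d_n^2,\\
&w_n'=b,&&w_n''=b+v_n1_{(b,\infty)}(v_n);\\
\text{(II)}\quad&z_n=1_{(b,\infty)}(v_n)d_n,&&y_n=z_n^*\exp(\theta v_n)z_n,\\
&w_n'=2(1+\de)/\theta,&&w_n''=\de+C_\de E_{n-1}(y_n).
\end{align*}
In case (II), $\tau(y_n)=\iota_N$. By Lemma \ref{trunc} we may replace $z_n$ by $\tilde z_n$ in both cases. We check the conditions of Proposition \ref{gen} for the differences $\tilde z_n$, with $\al_n=\ell_n^{-5/2}$.

In both cases $\W_n\ge cn$ for some $c>0$, and $\|\tilde z_n\|\le2\sqrt n\,\ell_n^{-3}\le\al_ng(cn)$ for large $n$. So (a) follows from \eqref{gl}. Centering decreases conditional second moments, and $\chi_n$ commutes with $y_n$. In case (I) this gives $E_{n-1}(\tilde z_n\tilde z_n^*)\le b$ and $E_{n-1}(\tilde z_n^*\tilde z_n)\le v_n\le w_n''$. Hence (b) and (c) hold, by \eqref{km}. In case (II) it gives
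\[
E_{n-1}(\tilde z_n\tilde z_n^*)\le\pi_nv_n\le\ell_n,\qquad
E_{n-1}(\tilde z_n^*\exp(\theta v_n)\tilde z_n)\le E_{n-1}(\chi_ny_n\chi_n)\le E_{n-1}(y_n).
\]
Then (c) holds for large $n$, because $\al_n^{1/2}\ell_n\to0$. For (b), apply Lemma \ref{asym} with
\[
Z=\begin{pmatrix}0&\tilde z_n\\0&0\end{pmatrix},\qquad h=\diag(\theta\pi_nv_n,0).
\]
Here $\om,Q_t\in\M_{n-1}$, $E_{n-1}(ZZ^*)\le h/\theta$ and $\int_1^\infty hQ_t\,t^{-2}dt\le\diag(1,0)$. As $\pi_n\tilde z_n=\tilde z_n$, this proves (b).

By the choice of $N$, after removing a projection of trace less than $\eps$, the compression of $W_n''$ is at most $(b+\de)n$ in case (I) and at most $2\de n$ in case (II). Apply \eqref{norm} to both pieces and intersect all the projections used. We obtain a projection $q$, with $\tau(1-q)$ at most an absolute multiple of $\eps$, such that
\[
\limsup_{n\to\infty}\frac{\|x_nq\|}{\sqrt{nL(n)}}\le(\sqrt2+\de)\Big(\sqrt{\si^2+2\de}+\frac{\sqrt{2(1+\de)/\theta}+\sqrt{2\de}}2\Big)+\de.
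\]
The right side tends to $\sqrt2\,\si+\theta_0^{-1/2}$ as $\de\to0$ and $\theta\to\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hw}(iii)]
Let $\nu$ be the given measure, with mean $\si^2$. The idea is to keep large values of the variance frozen for a very long time. Put $q(t)=\exp(-\exp(t^2))$, and let $\tilde\nu$ be the probability measure proportional to $q\,d\nu$. Consider the Markov chain which stays at $t$ with probability $1-q(t)$ and otherwise jumps according to $\tilde\nu$. It preserves $\nu$. It is ergodic, since its bounded harmonic functions are constant. Let $(c_n^2)_{n\in\mathbb Z}$, $c_n\ge0$, be the stationary chain, and let $\A$ be the $L_\infty$ algebra of its path space.

Let $\N$ be the tracial free product of $\A$ and of copies of $\mathbb C^2$ generated by self-adjoint unitaries $\vs_n$, $n\in\mathbb Z$, of trace zero. Let $\N_n$ be generated by $\A$ and the $\vs_k$ with $k\le n$, and let $T$ shift both $(c_n)$ and $(\vs_n)$. The orthogonal complement of $L_2(\A)$ is spanned by the reduced words containing some $\vs_k$, and $T^n\to0$ weakly there. So $T$ is ergodic. By freeness, $E_{n-1}(\vs_n)=0$ and $E_{n-1}(\vs_ny\vs_n)=\tau(y)$ for $y\in L_1(\A)$. Therefore
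\[
d_n=\si^{-1}c_n\vs_nc_n
\]
are stationary ergodic self-adjoint martingale differences in $L_2$, and $v=c_1^2$ has law $\nu$.

We may assume that $\theta_0<\infty$. Suppose that $\limsup_nx_n/\sqrt{nL(n)}\aule\ga$. Fix $\theta>\theta_0$, $\de>0$ and an integer $R\ge2$. Choose $M$ so that $\tilde c_k=\min\{c_k,M\}$ satisfies $\|c_k-\tilde c_k\|_2\le\de\si$. Then choose a projection $e$ such that
\[
2(M/\si)^2\tau(1-e)^{1/2}\le\de^2,\qquad\|x_ne\|\le(\ga+\de)\sqrt{nL(n)}\ \text{ for large }n.
\]
Since $\theta>\theta_0$, there are arbitrarily large $K$ with $\nu([K,\infty))\ge\exp(-\theta K)$. For such $K$ put $m=\lceil2\exp(\theta K)\rceil$, and let $f\in\A$ be the indicator of the event $\{K\le c_1^2=c_2^2=\dots=c_{R^{2m}}^2\}$. As $R^{2m}q(K)\to0$, we have $m\tau(f)\ge1$ for large $K$.

For $m<i\le2m$, let $I_i=\{R^{i-1}+1,\dots,R^i\}$ and
\[
y_i=\frac1{\si|I_i|^{1/2}}\sum_{k\in I_i}f\vs_kc_k,\qquad
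\tilde y_i=\frac1{\si|I_i|^{1/2}}\sum_{k\in I_i}f\vs_k\tilde c_k.
\]
Then $\|y_i\|_2^2=\tau(f)$ and $\|y_i-\tilde y_i\|_2^2\le\de^2\tau(f)$. In the expansion of $\|\tilde y_i\|_4^4$, a term vanishes if some index $k$ occurs only once, because $\vs_k\mapsto-\vs_k$ extends to a trace preserving automorphism fixing $\A$ and the other $\vs_l$. Hence $\|\tilde y_i\|_4^4\le3(M/\si)^4\tau(f)$. Moreover, $E_{R^{i-1}}(|\tilde y_i|^2)\le(M/\si)^2\tau(f)$, so $\tau(|\tilde y_i|^2|\tilde y_l|^2)\le(M/\si)^4\tau(f)^2$ for $i\ne l$. It follows that
\[
S=\frac1{m\tau(f)}\sum_i|\tilde y_i|^2\quad\text{satisfies}\quad\|S\|_2\le2(M/\si)^2,\qquad\tau(S(1-e))\le\de^2.
\]

Now write $y_i=y_ie+(y_i-\tilde y_i)(1-e)+\tilde y_i(1-e)$, and apply the triangle inequality for the norm $\big(\frac1{m\tau(f)}\sum_i\|\cdot\|_2^2\big)^{1/2}$. Since $y_i=fy_i$, we have $\|y_ie\|_2^2\le\tau(f)\|y_ie\|^2$. We obtain
\[
1\le\max_i\|y_ie\|+2\de.
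\]
On the other hand, $f(x_{R^i}-x_{R^{i-1}})=c_1|I_i|^{1/2}y_i$ and $c_1^2f\ge Kf$. So for large $K$,
\[
1-2\de\le(\ga+\de)\frac{1+R^{-1/2}}{(1-1/R)^{1/2}}\Big(\frac{L(R^{2m})}K\Big)^{1/2}.
\]
Here $L(R^{2m})/K\to\theta$ as $K\to\infty$. Letting $R\to\infty$ and $\de\to0$ afterwards gives $\ga\ge\theta^{-1/2}$. As $\theta>\theta_0$ was arbitrary, the proof is complete.
\end{proof}

\begin{rem}
This example also shows that the term involving $\eta$ in \eqref{rad} cannot be omitted from Theorem \ref{main}, whatever constant replaces $\sqrt2$. Take $\nu$ on $[1,\infty)$ with all moments and with $\theta_0=0$, and replace $c_n$ by $\min\{c_n,n^{1/5}\}$ in the definition of $d_n$. This changes the $d_n$ by operators whose supports have summable traces, so $x_n/\sqrt{nL(n)}$ is still not almost uniformly bounded. But now $\|d_n\|\le n^{2/5}$ and $n/\si^2\le V_n\le\sum_{k\le n}c_k^2$. So \eqref{grow} holds, and $\|V_n^{1/2}e\|=O(\sqrt n)$ for projections $e$ of trace arbitrarily close to $1$.
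\end{rem}

\section{Further questions}
For a given law of $v$, let $\ga^*$ be the smallest constant that bounds $x_n/\sqrt{nL(n)}$ almost uniformly for all stationary ergodic differences. Theorem \ref{hw} and the classical Hartman--Wintner theorem give
\[
\max\{\sqrt2\,\si,\theta_0^{-1/2}\}\le\ga^*\le\sqrt2\,\si+\theta_0^{-1/2}.
\]
This determines $\ga^*$ when $\theta_0$ is $0$ or $\infty$, but only up to a factor $2$ otherwise. We do not know whether the lower bound is exact. We have also not determined the best almost uniform constant in Corollary \ref{rho} when $\rho<1$.

\end{document}
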